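# The Involution Problem for the Bidual of a Group Algebra and for LUC(G)\*

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1979, Duncan and Hosseiniun asked whether the involution of the group algebra $L_1(G)$ of a locally compact group extends to an involution of $L_1(G)^{**}$, taken with the first Arens product. The answer was known to be negative when $G$ is non-discrete or has an infinite amenable subgroup. We prove that it is negative for *every* infinite group. In fact, $L_1(G)^{**}$ is not isomorphic to its opposite even as a ring. The same argument shows, for an arbitrary topological group $G$, that $\mathrm{LUC}(G)^*$ has an involution if and only if $G$ is precompact. Our tool is a lemma in which a function factorizes its own truncations. No invariant means are used, and the involution is not assumed to be continuous.

## 1 Introduction

The second adjoint of an isometric involution on a Banach algebra interchanges the two Arens products. It is therefore an involution of the bidual exactly when the algebra is Arens regular (cf. [2]). By Young's theorem [18], $L_1(G)$ is Arens regular only for finite $G$. This leaves the possibility of extending the involution in some other way, and Duncan and Hosseiniun [3] asked whether that can be done.

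Grosser [7] showed that $L_1(G)^{**}$ has no involution if $G$ is non-discrete. Farhadi and Ghahramani [4] used invariant means to show that the natural involution does not extend if $G$ has an infinite amenable subgroup. This line of work was continued by Singh [16] and by Filali, Sangani Monfared and Singh [6]. There are, however, infinite groups whose amenable subgroups are all finite, for instance Ol'shanskii's non-amenable groups with only finite proper subgroups [14]. To our knowledge, the problem has remained open for groups of this kind. We settle it in general.

By an *anti-isomorphism* between two algebras we mean a bijection $\theta$ such that
$$\theta(a+b)=\theta(a)+\theta(b),\qquad \theta(ab)=\theta(b)\theta(a).$$
We require neither continuity nor compatibility with complex scalars. Every involution is an anti-automorphism in this sense.

**Theorem 1.1.** *For a locally compact group $G$, the following are equivalent.*

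1. *The involution of $L_1(G)$ extends to an involution of $L_1(G)^{**}$.*
2. *$L_1(G)^{**}$ has an anti-automorphism.*
3. *The two Arens products on $L_1(G)^{**}$ define isomorphic rings.*
4. *$G$ is finite.*

The corresponding result for $\mathrm{LUC}(G)^*$ does not need local compactness. All topological groups are assumed to be Hausdorff. A group is *precompact* if it is covered by finitely many translates of each neighbourhood of its identity $e$.

**Theorem 1.2.** *For a topological group $G$, the following are equivalent.*

1. *$\mathrm{LUC}(G)^*$ has an involution.*
2. *$\mathrm{LUC}(G)^*$ has an anti-automorphism.*
3. *$G$ is precompact.*

Let us fix the notation. For a Banach algebra $B$, the first Arens product on $B^{**}$ is defined in three steps:
$$\langle h\odot a,b\rangle=\langle h,ab\rangle,\qquad \langle n\odot h,a\rangle=\langle n,h\odot a\rangle,\qquad \langle mn,h\rangle=\langle m,n\odot h\rangle ,$$
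where $a,b\in B$, $h\in B^*$ and $m,n\in B^{**}$. Biduals carry this product unless stated otherwise.

For a function $f$ on $G$, put $(l_gf)(t)=f(gt)$. The space $\mathrm{LUC}(G)$ consists of the bounded complex functions $f$ with $\|l_gf-f\|_\infty\to0$ as $g\to e$. Its dual is a Banach algebra under
$$(n\cdot f)(g)=\langle n,l_gf\rangle,\qquad \langle mn,f\rangle=\langle m,n\cdot f\rangle ,$$
and we have $(mn)\cdot f=m\cdot(n\cdot f)$. We write $\delta_g$ for evaluation at $g$. If $G$ is locally compact, then $\mathrm{LUC}(G)=L_\infty(G)\odot L_1(G)$, and restriction of functionals is a $w^*$-continuous homomorphism $L_1(G)^{**}\to\mathrm{LUC}(G)^*$.

We call a Banach algebra $A$ *right dual* if it is the dual of a Banach space and the map $x\mapsto xa$ is $w^*$-continuous for each $a\in A$. Both $B^{**}$ and $\mathrm{LUC}(G)^*$ are right dual. The closed unit ball of $A$ is denoted by $\mathrm{Ball}(A)$.

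The main features of our approach are the following.

- It bears a resemblance to Neufang's solution of the topological centre problem [12]. There, a bounded family of functions is written as $h_\alpha=\psi_\alpha\cdot h$ with a single function $h$, and one then studies cluster points of the functionals $\psi_\alpha$. We arrange for the family to consist of truncations of $h$ itself. The admissible factors can then be multiplied, and they can be chosen to be idempotent.
- One argument treats both algebras and all non-precompact groups. Amenability plays no role in it.
- It gives more than the two theorems state. For non-compact locally compact $G$, neither algebra is anti-isomorphic to *any* right dual Banach algebra (Theorem 3.1). Moreover, a single function on $G$ is responsible for this (Corollary 3.2).
- It applies to other algebras of harmonic analysis, such as $M(G)^{**}$ and the bidual of the Fourier algebra (Corollaries 3.3 and 3.4).

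## 2 Preliminaries

We need the following characterization of precompactness. For a non-compact locally compact group it is obvious, since any compact neighbourhood will do.

**Lemma 2.1.** *If a topological group $G$ is not precompact, then $e$ has a neighbourhood $U$ such that $FUF\neq G$ for every finite set $F\subseteq G$.*

*Proof.* See Uspenskij [17, p. 338]. A proof is also given in [15, §3]. ∎

Our main tool is a factorization lemma. As in the lemma of [12, 13] and its versions for topological groups [5, 15], prescribed patterns are placed on widely separated right translates of finite sets. Here each new pattern is obtained from the part already constructed.

Let $\mathbb N_0=\{0,1,2,\dots\}$. For $c\in\ell_\infty(\mathbb N_0)$ and $n\in\mathbb N_0$, define the *truncation* $c^{(n)}$ by
$$c^{(n)}(k)=c(\max(k,n)).$$
Note that $(c^{(n)})^{(m)}=c^{(\max(m,n))}$. Given a set $D\subseteq G$ and a map $\lambda:D\to\mathbb N_0$, we say that $f\in\mathrm{LUC}(G)$ *represents* $c$ if $f(d)=c(\lambda(d))$ for all $d\in D$.

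**Lemma 2.2.** *Let $G$ be a topological group which is not precompact. Then there are a set $D\subseteq G$ containing $e$, a map $\lambda:D\to\mathbb N_0$ with $\lambda(e)=0$, and functionals $\psi_n$, $n\in\mathbb N_0$, in the $w^*$-closure of $\{\delta_g:g\in G\}$, with the following properties.*

1. *Every $c\in\ell_\infty(\mathbb N_0)$ is represented by some $f\in\mathrm{LUC}(G)$.*
2. *If $f$ represents $c$, then $\psi_n\cdot f$ represents $c^{(n)}$.*

*Proof.* Take $U$ as in Lemma 2.1. Choose a continuous right invariant pseudometric $\rho$ on $G$ such that $\rho(g,e)<1$ implies $g\in U$. For a finite set $F$, there is an element $t\notin F^{-1}UF$, and it satisfies
$$\rho(at,b)=\rho(atb^{-1},e)\ge1\qquad(a,b\in F).\tag{1}$$

Fix a sequence $(n_j)_{j\ge1}$ in $\mathbb N_0$ which takes every value infinitely often. Put $F_0=\{e\}$ and $\lambda(e)=0$. Suppose that the finite set $F_{j-1}$ and the values of $\lambda$ on it have been defined. Choose $t_j$ satisfying (1) for $F=F_{j-1}$, and set
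$$F_j=F_{j-1}\cup F_{j-1}t_j,\qquad \lambda(dt_j)=\max(\lambda(d),n_j)\quad(d\in F_{j-1}).\tag{2}$$
The union is disjoint by (1), so $\lambda$ is well defined. By induction, using (1) and right invariance, distinct points of $F_j$ have distance at least $1$. The same is then true of $D=\bigcup_jF_j$.

For $c\in\ell_\infty(\mathbb N_0)$, put
$$f(g)=\sum_{d\in D}c(\lambda(d))\,\max\bigl(0,\,1-2\rho(g,d)\bigr).$$
The open balls of radius $\frac12$ around the points of $D$ are disjoint. Hence at most one term is non-zero, and $f=c\circ\lambda$ on $D$. We claim that
$$|f(g)-f(g')|\le2\|c\|_\infty\,\rho(g,g').$$
This is clear unless $g$ and $g'$ lie in two different balls, with centres $d$ and $d'$ say. In that case it follows from
$$\bigl(1-2\rho(g,d)\bigr)+\bigl(1-2\rho(g',d')\bigr)\le 2-2\bigl(\rho(d,d')-\rho(g,g')\bigr)\le2\rho(g,g').$$
Thus $\|l_gf-f\|_\infty\le2\|c\|_\infty\rho(g,e)$, and $f\in\mathrm{LUC}(G)$. This proves the first assertion.

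Let $\psi_n$ be a $w^*$-cluster point of the sequence of those $\delta_{t_j}$ for which $n_j=n$. Let $f$ be any function representing $c$, and let $d\in D$. For all large $j$ with $n_j=n$ we have $d\in F_{j-1}$, so that (2) gives
$$\langle\delta_{t_j},l_df\rangle=f(dt_j)=c(\max(\lambda(d),n)).$$
Hence $(\psi_n\cdot f)(d)=c^{(n)}(\lambda(d))$. ∎

By a *chain* in a Banach algebra we mean a bounded sequence $(u_n)_{n\ge0}$ such that
$$u_mu_n=u_{\max(m,n)}\qquad(m,n\in\mathbb N_0).$$
Such sequences of idempotents are familiar in the Stone–Čech compactification of a discrete group, where they are also obtained from sets of finite products like the set $D$ above; see [9, Chapters 6 and 9]. The next lemma is a standard argument from that theory.

**Lemma 2.3.** *Let $A$ be a right dual Banach algebra. Let $T_n$, $n\in\mathbb N_0$, be non-empty $w^*$-closed subsets of $\mathrm{Ball}(A)$ with $T_mT_n\subseteq T_{\max(m,n)}$ for all $m,n$. Then there is a chain $(u_n)$ with $u_n\in T_n$.*

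*Proof.* We use the Ellis–Numakura theorem [9, Theorem 2.5]: a non-empty compact Hausdorff semigroup with continuous right translations contains an idempotent. It provides an idempotent $u_0\in T_0$.

Suppose that an idempotent $u_n\in T_n$ has been chosen. The set $T_{n+1}u_n$ is $w^*$-compact and is contained in $T_{n+1}$. It is a semigroup, since $T_{n+1}u_nT_{n+1}\subseteq T_{n+1}$. Let $w$ be an idempotent in it, and note that $wu_n=w$. Put $u_{n+1}=u_nw\in T_{n+1}$. Then
$$u_{n+1}^2=u_n(wu_n)w=u_{n+1},\qquad u_nu_{n+1}=u_{n+1}=u_{n+1}u_n .$$
The remaining relations follow by induction. ∎

An anti-isomorphism is not assumed to be bounded, but it is automatically bounded on chains. This is the boundedness argument of Bade and Curtis [1]. We give the proof because our maps are only additive.

**Lemma 2.4.** *Let $\theta:A\to C$ be an anti-isomorphism between Banach algebras, and let $(u_n)$ be a chain in $A$. Then $(\theta(u_n))$ is bounded.*

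*Proof.* Suppose not. Choose $n_1<n_2<\dots$ with $\|\theta(u_{n_{k+1}})\|\ge\|\theta(u_{n_k})\|+k$, and put $p_k=u_{n_k}-u_{n_{k+1}}$. The $p_k$ form a bounded sequence of pairwise orthogonal idempotents, and $\|\theta(p_k)\|\ge k$. We can therefore select from them distinct terms $q_{ij}$, $i,j\ge1$, such that $\|\theta(q_{ij})\|\ge4^{i+j}$.

Put $a_i=\sum_j2^{-j}q_{ij}$. Choose $j(i)$ with $\|\theta(a_i)\|\le2^{j(i)}$, and put $b=\sum_i2^{-i}q_{i,j(i)}$. By orthogonality,
$$a_ib=2^{-i-j(i)}q_{i,j(i)} .$$
Being additive, $\theta$ is $\mathbb Q$-linear. Hence
$$2^{i+j(i)}\le\|\theta(a_ib)\|=\|\theta(b)\theta(a_i)\|\le2^{j(i)}\|\theta(b)\| .$$
This is false for large $i$. ∎

We now come to the obstruction on which both theorems rest.

**Proposition 2.5.** *Let $A$ and $C$ be right dual Banach algebras, and suppose that there is an anti-isomorphism $\theta:A\to C$. Then every chain in $A$ is $w^*$-convergent.*

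*Proof.* We shall use the following fact four times: if a $w^*$-continuous map is eventually constant along a sequence, then it takes that constant value at every $w^*$-cluster point of the sequence.

Let $(u_n)$ be a chain in $A$, and put $v_n=\theta(u_n)$. By Lemma 2.4, the sequence $(v_n)$ has a $w^*$-cluster point $v\in C$. Put $x=\theta^{-1}(v)$.

Fix $n$. For $k\ge n$ we have $v_kv_n=\theta(u_nu_k)=v_k$. The map $y\mapsto yv_n-y$ is $w^*$-continuous on $C$, so $vv_n=v$. Applying $\theta^{-1}$, we obtain
$$u_nx=x\qquad(n\in\mathbb N_0).\tag{3}$$

Now let $u$ be any $w^*$-cluster point of $(u_n)$ in $A$. Fix $k$. Since $u_nu_k=u_n$ for $n\ge k$, we have $uu_k=u$. Applying $\theta$ gives
$$v_k\,\theta(u)=\theta(u)\qquad(k\in\mathbb N_0).$$
Right multiplication by $\theta(u)$ is $w^*$-continuous on $C$, so $v\,\theta(u)=\theta(u)$. In other words,
$$ux=u.\tag{4}$$

On the other hand, right multiplication by $x$ is $w^*$-continuous on $A$, so (3) yields $ux=x$. Together with (4), this gives $u=x$. Thus the bounded sequence $(u_n)$ has exactly one $w^*$-cluster point, and it converges. ∎

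**Remark 2.6.** The proof does not relate the two $w^*$-topologies to each other. Each is used inside its own algebra, and $\theta$ only transports equations.

## 3 Application to the involution problem

Both theorems will be deduced from the following sharper statement.

**Theorem 3.1.** *Let $G$ be a topological group which is not precompact. Then there is a function $h\in\mathrm{LUC}(G)$ with the following property. Let $A$ be a right dual Banach algebra, and let $\pi:A\to\mathrm{LUC}(G)^*$ be a $w^*$-continuous homomorphism which maps the closed unit ball onto the closed unit ball. Then $A$ contains a chain $(u_n)$ such that*
$$\langle\pi(u_n),h\rangle=(-1)^n\qquad(n\in\mathbb N_0).\tag{5}$$
*Consequently, $A$ is not anti-isomorphic to any right dual Banach algebra.*

*Proof.* Take $D$, $\lambda$ and $(\psi_n)$ from Lemma 2.2. Let $h$ represent the sequence $k\mapsto(-1)^k$. Define $T_n$ to be the set of all $a\in\mathrm{Ball}(A)$ such that, for every $c\in\ell_\infty(\mathbb N_0)$ and every $f\in\mathrm{LUC}(G)$,
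$$f\text{ represents }c\quad\Longrightarrow\quad\pi(a)\cdot f\text{ represents }c^{(n)}.$$

The set $T_n$ is non-empty, since it contains every preimage of $\psi_n$ in $\mathrm{Ball}(A)$. It is $w^*$-closed, since it is defined in $\mathrm{Ball}(A)$ by the equations
$$\langle\pi(a),l_df\rangle=c^{(n)}(\lambda(d))\qquad(d\in D,\ f\text{ representing }c).$$

Let $a\in T_m$ and $b\in T_n$, and let $f$ represent $c$. Then $\pi(b)\cdot f$ represents $c^{(n)}$. Therefore
$$\pi(ab)\cdot f=\pi(a)\cdot(\pi(b)\cdot f)$$
represents $(c^{(n)})^{(m)}=c^{(\max(m,n))}$. This shows that $T_mT_n\subseteq T_{\max(m,n)}$.

By Lemma 2.3, there is a chain $(u_n)$ with $u_n\in T_n$. Since $e\in D$ and $\lambda(e)=0$,
$$\langle\pi(u_n),h\rangle=(\pi(u_n)\cdot h)(e)=(-1)^{\max(0,n)}=(-1)^n .$$
So this chain is not $w^*$-convergent, and Proposition 2.5 gives the last assertion. ∎

*Proof of Theorem 1.2.* Clearly (1) implies (2). If $G$ is not precompact, then Theorem 3.1, with $\pi$ the identity map, shows that (2) fails. If $G$ is precompact, its completion is a compact group $K$, and restriction identifies $C(K)$ with $\mathrm{LUC}(G)$. Hence $\mathrm{LUC}(G)^*$ is the measure algebra $M(K)$, which has an involution. ∎

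*Proof of Theorem 1.1.* For finite $G$ we have $L_1(G)^{**}=L_1(G)$, so (4) implies (1) and (3). Clearly (1) implies (2). The second adjoint of the involution of $L_1(G)$ is an anti-isomorphism from the first Arens product to the second, so (3) implies (2) as well. It remains to rule out (2) for infinite $G$.

Let $G$ be non-compact; this includes all infinite discrete groups. Then $G$ is not precompact. By the Hahn–Banach theorem, the restriction map $\pi:L_1(G)^{**}\to\mathrm{LUC}(G)^*$ sends the closed unit ball onto the closed unit ball. So Theorem 3.1 applies, and (2) fails.

Let $G$ be compact and infinite. Here we follow Grosser [7]. Any $w^*$-cluster point of a bounded approximate identity of $L_1(G)$ is a right identity of $L_1(G)^{**}$. An anti-automorphism would carry it to a left identity. However, $\mathrm{LUC}(G)=C(G)$ is a proper closed subspace of $L_\infty(G)$, so some non-zero $n\in L_1(G)^{**}$ vanishes on it. For $k\in L_\infty(G)$ and $f\in L_1(G)$,
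$$\langle n\odot k,f\rangle=\langle n,k\odot f\rangle=0 .$$
Hence $mn=0$ for all $m\in L_1(G)^{**}$, and there is no left identity. ∎

A *dual Banach algebra* is one with a predual for which multiplication is separately $w^*$-continuous. Its opposite is right dual, and so is the opposite of any bidual with the second Arens product. Thus, for non-compact $G$, the ring $L_1(G)^{**}$ is not isomorphic to an algebra of either kind. In this sense, the irregularity discovered by Young is a property of the ring alone.

We turn to further consequences. A closed, left translation invariant subspace $X$ of $\mathrm{LUC}(G)$ is *left introverted* if $\mathrm{LUC}(G)^*\cdot X\subseteq X$. In that case $X^*$ is a right dual quotient algebra of $\mathrm{LUC}(G)^*$.

**Corollary 3.2.** *Let $G$ and $h$ be as in Theorem 3.1. If $X\subseteq\mathrm{LUC}(G)$ is left introverted and contains $h$, then $X^*$ has no anti-automorphism.*

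*Proof.* Restrict to $X$ the chain in $\mathrm{LUC}(G)^*$ given by Theorem 3.1. The result is a chain in $X^*$ which still satisfies (5). Now apply Proposition 2.5. ∎

**Corollary 3.3.** *Suppose that a Banach algebra $B$ has a closed subalgebra which is topologically isomorphic to $L_1(H)$ for a non-compact locally compact group $H$. Then $B^{**}$ has no anti-automorphism. In particular, for a locally compact group $G$, the algebra $M(G)^{**}$ has an involution if and only if $G$ is finite.*

*Proof.* Let $\iota:L_1(H)\to B$ be the embedding. Then $\iota^{**}$ is a bounded homomorphism, and $\iota^*$ is surjective. So $\iota^{**}$ carries a non-convergent chain in $L_1(H)^{**}$ to a non-convergent chain in $B^{**}$, and Proposition 2.5 applies. For the last assertion, note that the discrete measures in $M(G)$ form the group algebra of $G$ with its discrete topology. ∎

The method also reaches the dual setting. Let $A(G)$ be the Fourier algebra, and let $\mathrm{UCB}(\widehat G)$ be the closed linear span of $A(G)^*\odot A(G)$. Its dual is a right dual quotient algebra of $A(G)^{**}$. For earlier work on involutions of algebras of this type, see [6].

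**Corollary 3.4.** *If $G$ is a non-discrete locally compact group, then neither $A(G)^{**}$ nor $\mathrm{UCB}(\widehat G)^*$ has an anti-automorphism. Hence $\mathrm{UCB}(\widehat G)^*$ has an involution if and only if $G$ is discrete.*

*Proof.* We first find a closed, non-discrete, abelian subgroup $H$ of $G$. If $G$ is not totally disconnected, it has a non-trivial one-parameter subgroup [11], and we take its closure. Otherwise $G$ has an infinite compact open subgroup. Every infinite compact group has an infinite abelian subgroup by Zelmanov's theorem [19], and again we take the closure.

The dual group $\Gamma$ of $H$ is non-compact, and $A(H)$ is isometrically isomorphic to $L_1(\Gamma)$. By Herz's theorem [8], the restriction homomorphism $q:A(G)\to A(H)=L_1(\Gamma)$ maps the open unit ball onto the open unit ball. So $q^*$ is isometric, and $q^{**}$ maps the closed unit ball onto the closed unit ball.

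Apply Theorem 3.1 to the group $\Gamma$, with $\pi$ equal to $q^{**}$ followed by restriction to $\mathrm{LUC}(\Gamma)$. We obtain a chain $(u_n)$ in $A(G)^{**}$ with $\langle u_n,q^*h\rangle=(-1)^n$.

Write $h=k\odot q(a)$ with $k\in L_\infty(\Gamma)$ and $a\in A(G)$. Then $q^*h=(q^*k)\odot a$ belongs to $\mathrm{UCB}(\widehat G)$. Hence the image of the chain in $\mathrm{UCB}(\widehat G)^*$ does not converge either. Proposition 2.5 applies to both algebras.

For discrete $G$, the algebra $\mathrm{UCB}(\widehat G)^*$ is the reduced Fourier–Stieltjes algebra [10], on which complex conjugation is an involution. ∎

We close by showing that Theorem 1.1 is not a formal consequence of Arens irregularity.

**Remark 3.5.** Let $B=\ell_1(\mathbb N)\oplus\ell_1(\mathbb N^2)$, with
$$(a,w)(a',w')=(0,a\otimes a'),\qquad (a,w)^*=(\bar a,w^\#),\qquad w^\#(i,j)=\overline{w(j,i)} .$$
The product in $B^{**}$ is $(\mu,\xi)(\nu,\eta)=(0,\mu\otimes\nu)$, where
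$$\langle\mu\otimes\nu,k\rangle=\bigl\langle\mu,\ i\mapsto\langle\nu,k(i,\cdot)\rangle\bigr\rangle\qquad(k\in\ell_\infty(\mathbb N^2)).$$
The indicator function of $\{(i,j):i<j\}$ shows that $B$ is not Arens regular.

Testing against functions $k(i,j)=k_1(i)k_2(j)$ shows that the algebraic tensor product $\ell_1^{**}\otimes\ell_1^{**}$ embeds in $\ell_1(\mathbb N^2)^{**}$, and that it meets $\ell_1(\mathbb N^2)$ exactly in $\ell_1\otimes\ell_1$. Hence the rule $(\mu\otimes\nu)^\#=\bar\nu\otimes\bar\mu$ extends $\#$ consistently to the sum of these two subspaces. By choosing a basis of an algebraic complement, we extend it to a conjugate linear map of period two on all of $\ell_1(\mathbb N^2)^{**}$. Then $(\mu,\xi)\mapsto(\bar\mu,\xi^\#)$ is an involution of $B^{**}$ which extends that of $B$.
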